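\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}

\subjclass[2020]{Primary 46B03; Secondary 46B20, 46C15}
\keywords{primary Banach space, Hilbertian subspace, complemented subspace, $d_2$-hereditarily indecomposable space}

\begin{document}

\title[A space all of whose subspaces are primary]{A Non-Hilbertian Banach Space All of Whose Subspaces Are Primary}
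\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable reflexive Banach space which is not isomorphic to a Hilbert space and all of whose infinite-dimensional closed subspaces are primary. The space is saturated with complemented copies of $\ell_2$ and contains no direct sum of two non-Hilbertian subspaces. In particular, it answers a question of Cuellar Carrera, de Rancourt and Ferenczi.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and organisation}

Recall that a Banach space $Y$ is \emph{primary} if in each decomposition $Y=Y_1\oplus Y_2$ at least one summand is isomorphic to $Y$. Most proofs of primariness have two steps. The first shows that the identity factors through $T$ or $I_Y-T$ for every operator $T$ on $Y$. This is the primary factorisation property studied by Acuaviva and Kania \cite{AK}, whose uniform version was recently transferred to a large class of spaces $C(K,E)$ by A.~Acuaviva and P.~Acuaviva \cite{AA}. The second step is Pe{\l}czy\'nski's decomposition method. It requires a self-similarity of $Y$ which subspaces seldom inherit.

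This raises the question of how strong primariness becomes when it is required of \emph{every} subspace. Hilbert space has this property, and several related hereditary properties characterise it. A Banach space is \emph{Hilbertian}, that is, isomorphic to a Hilbert space, if all its subspaces are complemented, by Lindenstrauss and Tzafriri \cite{LT71}. It is also Hilbertian if it is isomorphic to all its infinite-dimensional subspaces, by the solution of Banach's homogeneous space problem due to Gowers \cite{G} and Komorowski and Tomczak-Jaegermann \cite{KT}. We show that there is no such characterisation by primariness. This follows from our main result.

\begin{theorem}\label{thm:main}
There is a reflexive Banach space $X$ with a bimonotone basis, over either the real or the complex field, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is not Hilbertian.
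\item Every Hilbertian subspace of $X$ is complemented in $X$.
\item Every infinite-dimensional subspace of $X$ contains a copy of $\ell_2$.
\item No two non-Hilbertian subspaces of $X$ form a topological direct sum.
\end{enumerate}
\end{theorem}

Spaces satisfying (i) and (iv) were introduced by Cuellar Carrera, de Rancourt and Ferenczi \cite{CRF}, under the name \emph{$d_2$-hereditarily indecomposable}, as one side of their non-Hilbertian version of Gowers' dichotomy. All their examples contain hereditarily indecomposable subspaces, and such subspaces are never primary \cite{GM}. They asked whether there is an example satisfying (iii). Argyros, Manoussakis and Motakis \cite{AMM} announced a positive answer and analysed two variants of the James tree space as classical models for it. The construction itself is not given there, and we have not found it elsewhere. Other close predecessors are the quasi-prime spaces of Argyros and Raikoftsalis \cite{AR} and the $c_0$-saturated space of Argyros and Petsoulas \cite{AP}.

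\begin{corollary}\label{cor:primary}
Let $Y$ be an infinite-dimensional subspace of $X$. Then $Y$ is primary, and each infinite-dimensional complemented subspace of $Y$ is isomorphic to $Y$ or to $\ell_2$. If $Y$ is not Hilbertian, then it is not isomorphic to its square.
\end{corollary}

\begin{proof}
By (ii) and (iii), every infinite-dimensional subspace $Z$ of $X$ has the form $Z_0\oplus\ell_2$. Hence $Z\simeq Z\oplus G$ for every separable Hilbertian space $G$, of finite or infinite dimension.

We may assume that $Y$ is not Hilbertian. If $Y=Y_1\oplus Y_2$, then by (iv) one summand, say $Y_2$, is Hilbertian. Then $Y_1$ is infinite-dimensional and $Y\simeq Y_1\oplus Y_2\simeq Y_1$. The last assertion is immediate from (iv).
\end{proof}

By reflexivity, every infinite-dimensional quotient of $X^*$ is primary as well. We also obtain the following.

\begin{corollary}
Every normalised unconditional basic sequence in $X$ is equivalent to the unit vector basis of $\ell_2$.
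\end{corollary}

\begin{proof}
Suppose that the closed span of such a sequence is not Hilbertian. Then no tail of the sequence has Hilbertian span, so there are successive finite sets of indices $I_1<I_2<\cdots$ spanning subspaces whose distances to Euclidean spaces tend to infinity. The odd-numbered and the even-numbered sets span two subspaces contradicting (iv). Thus the span is Hilbertian, and the parallelogram law gives the result.
\end{proof}

\subsection{Proof strategy and organisation}

The frame of the construction is a $2$-convexified version of the spaces of Schlumprecht \cite{S} and Gowers--Maurey \cite{GM}, with the coding of Maurey and Rosenthal \cite{MR}. Averages, rapidly increasing sequences and exact pairs play their usual roles. To this frame we add a tree of coded functionals. Each branch $b$ of the tree defines a Hilbertian seminorm $q_b$, and disjoint pieces of branches are combined in an $\ell_4$-sum. This way of combining segments comes from the space $JT_{2,p}$ of \cite{AMM}. The use of coded branches to place a prescribed structure in every subspace is in the spirit of the method of attractors \cite{AAT}.

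The space is defined in Section~\ref{sec:prelim}. All its block sequences satisfy an upper $\ell_2$-estimate. We call a subspace \emph{controlled} if finitely many of the seminorms $q_b$ determine its norm, up to equivalence and finite codimension. Controlled subspaces are Hilbertian and complemented.

The main point is to find exact pairs in every subspace which is not controlled; this is done in Section~\ref{sec:ris}. Lemma~\ref{lem:persistent} shows that, up to a small error, a bounded block sequence interacts with earlier vectors through only finitely many branches. In a subspace which is not controlled there are many vectors almost invisible to those branches. We therefore choose a finite list of block sequences \emph{backwards}, each almost invisible to the branches of the later ones, and then select one vector from each of them \emph{forwards}. The $\ell_4$-sum acts on the selected vectors as if they were disjoint, and so it does not disturb the usual estimates.

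In Section~\ref{sec:proof} the exact pairs are used twice. Arranged along a branch, they span $\ell_2$. Chosen alternately from two subspaces, they show that the angle between these subspaces is zero.

\section{Notation and preliminary results}\label{sec:prelim}

Subspaces of Banach spaces are closed, and finite-dimensional spaces count as Hilbertian. Two subspaces $Y,Z$ form a topological direct sum if $\norm{y}+\norm{z}\leq K\norm{y-z}$ for some $K$ and all $y\in Y$, $z\in Z$.

Intervals are intervals of $\N=\{1,2,\dots\}$. For $x\in c_{00}$ and an interval $E$, let $Ex$ be the restriction of $x$ to $E$, and let $\ran x$ be the least interval containing $\supp x$. For sets, $E<F$ means $\max E<\min F$, and $x<y$ means $\supp x<\supp y$. Given vectors $x_k$, we write $x_I=\sum_{k\in I}x_k$. An element $f\in c_{00}$ acts as a functional by $f(x)=\sum_k f(k)x(k)$.

\subsection{Parameters and coding}

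Put $n_0=2$ and, for $j\geq1$,
\[
\alpha_j=\frac{1}{\log_2(2n_{j-1})},\qquad m_j=(2n_{j-1})^2,\qquad n_j=m_j^{4/\alpha_j}.
\]
All $m_j$ and $n_j$ are powers of $2$, we have $1/2\geq\alpha_j\to0$, and
\begin{equation}\label{eq:param}
\begin{gathered}
(2n_{j-1})^{\alpha_j}=2,\qquad n_j^{\alpha_j}=m_j^4,\qquad n_j\geq m_j^8,\qquad m_{j+1}\geq n_j^2,\\
\sum_{j\geq1}\frac1{m_j}\leq\frac1{15},\qquad
\sum_{i\geq2}\rho_i\leq1,\quad\text{where }\rho_i=\frac{i+2\sqrt{n_{i-1}}}{m_i}.
\end{gathered}
\end{equation}

Let $\mathbf Q$ be the set of non-zero elements of $c_{00}$ whose coordinates have rational real and imaginary parts. Consider the countable set of tuples $(\iota;f_1,\dots,f_d)$, where $\iota$ is $0$ or an odd positive integer, $d\geq0$, and $f_1<\dots<f_d$ belong to $\mathbf Q$. Fix an injection $\sigma$ from this set into the even positive integers such that $\sigma(\iota;f_1,\dots,f_d)>\iota+1$ and, when $d\geq1$,
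\[
\sigma(\iota;f_1,\dots,f_d)>\max\{\sigma(\iota;f_1,\dots,f_{d-1}),\ 1+\max\supp f_d\}.
\]

\subsection{The norm}

Let $\mathcal N$ be the set of norms on $c_{00}$ such that $\norm{x}_\infty\leq\norm{x}\leq\norm{x}_{\ell_1}$ and $\norm{Ex}\leq\norm{x}$ for all $x$ and all intervals $E$. We associate the following objects with a norm $\norm{\cdot}\in\mathcal N$. First, put
\[
\norm{x}_{(n)}=\sup_{E_1<\dots<E_n}\Big(\sum_{r=1}^n\norm{E_rx}^2\Big)^{1/2},\qquad
\norm{x}_j=\frac{\norm{x}_{(n_j)}}{m_j}\quad(j\text{ even}),
\]
where the $E_r$ are intervals. The norms $\norm{\cdot}_{(n)}$ belong to $\mathcal N$ and increase with $n$.

A finite or infinite sequence $f_1<f_2<\cdots$ in $\mathbf Q$ is \emph{$\iota$-special} if, for each $k$,
\[
|f_k(x)|\leq\norm{x}_{j_k}\quad(x\in c_{00}),\qquad\text{where } j_k=\sigma(\iota;f_1,\dots,f_{k-1}).
\]
The pairs $(j_k,f_k)$ are the \emph{terms} of the sequence, and $j_k$ is the \emph{index} of the term. Indices increase along a special sequence. Since $\sigma$ is injective, we have the following \emph{tree property}: if two special sequences have terms with the same index, then all their earlier terms coincide.

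For odd $j$, put
\[
\norm{x}_j=\frac1{m_j}\sup\frac{1}{\sqrt{|J|}}\Big|\sum_{k\in J}f_k(x)\Big|,
\]
where the supremum is over all $j$-special sequences $(f_k)_{k=1}^d$ with $d\leq n_j$ and all non-empty intervals $J\subseteq[1,d]$.

A \emph{branch} is an infinite $0$-special sequence. A \emph{segment} is any finite set of terms of one $0$-special sequence. If $s$ is a segment or a branch, let
\[
q_s(x)=\Big(\sum_{(i,f)\in s}|f(x)|^2\Big)^{1/2}.
\]
For $W\subseteq\N$, let $s\cap W$ be the set of terms of $s$ whose index is in $W$. A \emph{disjoint family} is a finite collection $\F$ of segments such that no index occurs in two of them. Put
\[
P(x)=\Big(\sum_{i\text{ even}}\norm{x}_i^4\Big)^{1/4},\qquad
H(x)=\sup_{\F}\Big(\sum_{s\in\F}q_s(x)^4\Big)^{1/4},
\]
the supremum being over disjoint families. We write $P_{>j}$ and $H_{>j}$ for the same expressions formed with indices greater than $j$ only. Finally, let
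\[
\Theta(x)=\max\Big\{\norm{x}_\infty,\ \sup_{j\text{ odd}}\norm{x}_j,\ P(x),\ H(x)\Big\}.
\]

\begin{lemma}[Implicit norm]\label{lem:norm}
There is a norm in $\mathcal N$ such that $\norm{x}=\sup_E\Theta(Ex)$ for all $x\in c_{00}$, where $E$ runs over all intervals.
\end{lemma}

\begin{proof}
With the pointwise order, $\mathcal N$ is a complete lattice. For any norm in $\mathcal N$ and any even $i$, we have $\norm{e_k}_i=1/m_i$. Hence $\Theta(e_k)=1$ by \eqref{eq:param}, and $x\mapsto\sup_E\Theta(Ex)$ belongs to $\mathcal N$. Increasing the original norm increases the norms $\norm{\cdot}_i$ for even $i$ and enlarges the sets of special sequences, so it increases $\Theta$. We have therefore defined an order-preserving self-map of $\mathcal N$. It has a fixed point by the Knaster--Tarski theorem.
\end{proof}

Fix such a norm, and let $X$ be the completion of $c_{00}$. The unit vectors $(e_k)$ form a normalised bimonotone basis of $X$. All the seminorms $\norm{\cdot}_j$, $q_s$, $P$ and $H$ are dominated by $\norm{\cdot}$. In particular, the functionals in a special sequence have norm at most $1$, and the Cauchy--Schwarz inequality gives
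\begin{equation}\label{eq:j-upper}
\norm{x}_j\leq\norm{x}_{(n_j)}/m_j\qquad\text{for every }j\in\N.
\end{equation}
Moreover, if $j$ is even, $n\leq n_j$ and $x_1<\dots<x_n$, then
\begin{equation}\label{eq:lower}
\Big\|\sum_{k=1}^nx_k\Big\|\geq\Big\|\sum_{k=1}^nx_k\Big\|_j\geq\frac1{m_j}\Big(\sum_{k=1}^n\norm{x_k}^2\Big)^{1/2}.
\end{equation}

\subsection{Block vectors}

\begin{lemma}[Upper $\ell_2$-estimate]\label{lem:upper}
If $x_1<\dots<x_n$, then
\[
\Big\|\sum_kx_k\Big\|\leq2\Big(\sum_k\norm{x_k}^2\Big)^{1/2}.
\]
The same inequality holds with $\norm{\cdot}_{(N)}$ in place of $\norm{\cdot}$, for every $N$.
\end{lemma}

\begin{proof}
Fix $M$, and let $C<\infty$ be the best constant in the first inequality for vectors supported in $[1,M]$. Take such vectors and put $x=\sum_kx_k$, $S^2=\sum_k\norm{x_k}^2$ and $\mu=\sum_jm_j^{-2}\leq1/16$. Say that an interval \emph{straddles} if it meets at least two of the intervals $\ran x_k$. Each $\ran x_k$ meets at most two members of any collection of disjoint straddling intervals. For such a collection $(E_r)$ it follows that
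\begin{equation}\label{eq:straddle}
\sum_r\norm{E_rx}^2\leq2C^2S^2.
\end{equation}
Treating the non-straddling intervals separately, we obtain
\begin{equation}\label{eq:even}
\norm{x}_i^2\leq\sum_k\norm{x_k}_i^2+2C^2S^2m_i^{-2}\qquad(i\text{ even}).
\end{equation}
Taking the $\ell_2$-norm in $i$ gives $P(x)^2\leq S^2+2\mu C^2S^2$.

Next, let $\F$ be a disjoint family and $(i,f)\in s\in\F$. If $\ran f$ does not straddle, then $|f(x)|^2=\sum_k|f(x_k)|^2$. Otherwise, we apply \eqref{eq:even} to the sum of those $x_k$ whose range meets $\ran f$. This yields
\[
q_s(x)^2\leq\sum_kq_s(x_k)^2+\sum_k\sum_{i\in D(s,k)}\norm{x_k}_i^2+2C^2S^2\sum_{(i,f)\in s}m_i^{-2},
\]
where $D(s,k)$ is the set of indices of the terms of $s$ whose ranges straddle and meet $\ran x_k$. For fixed $k$, the sets $D(s,k)$ are disjoint and have at most two elements. Taking the $\ell_2$-norm in $s$, we get
\[
H(x)^2\leq\sum_kH(x_k)^2+\sqrt2\sum_kP(x_k)^2+2\mu C^2S^2\leq3S^2+2\mu C^2S^2.
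\]

Finally, let $j$ be odd, and let $(f_r)$ and $J$ be as in the definition of $\norm{\cdot}_j$. The $r\in J$ for which $\ran f_r$ meets $\ran x_k$ and does not straddle form an interval $J_k$. Together these functionals contribute at most $|J|^{-1/2}\sum_k|J_k|^{1/2}\norm{x_k}_j\leq S$. By the Cauchy--Schwarz inequality and \eqref{eq:straddle}, the others contribute at most $\sqrt2CS/m_j$. Thus $\norm{x}_j^2\leq2S^2+4\mu C^2S^2$.

We have shown that $\Theta(x)^2\leq(3+C^2/4)S^2$. Applying this to $Ex=\sum_kEx_k$ for each interval $E$ gives $C^2\leq3+C^2/4$, so $C\leq2$. For the last assertion, apply the first one to each $E_rx$, square, and sum over $r$.
\end{proof}

Lemma~\ref{lem:upper} shows that every bounded block sequence is weakly null, so the basis is shrinking. It is boundedly complete by \eqref{eq:lower}, since $\sqrt{n_j}/m_j\to\infty$. By James' theorem \cite[Theorem~1.b.5]{LT}, $X$ is reflexive.

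\begin{lemma}[Averages]\label{lem:averages}
For every $n\geq2$, the linear span of any infinite block sequence contains a vector $x$ with $\norm{x}_{(n)}=1$ and $\norm{x}\geq1/6$.
\end{lemma}

\begin{proof}
Let $(u_k)$ be the block sequence, normalised. We claim that its span contains $z_1<\dots<z_n$ with $\norm{z_k}\leq1$ and $\norm{\sum_kz_k}\geq\sqrt n/2$. If not, induction shows that a sum of $n^t$ consecutive vectors $u_k$ has norm at most $(\sqrt n/2)^t$. Given an even $j$, choose $t$ with $n^t\leq n_j<n^{t+1}$. Then \eqref{eq:lower} gives $2^t\leq m_j$, whence $n_j<n\,m_j^{\log_2n}$. This is false for large $j$, which proves the claim.

Put $z=\sum_kz_k$. If $E_1<\dots<E_n$, then there are at most $2n$ pairs $(r,k)$ with $E_rz_k\neq0$. Lemma~\ref{lem:upper} gives $\norm{z}_{(n)}^2\leq8n\leq32\norm{z}^2$, and we take $x=z/\norm{z}_{(n)}$.
\end{proof}

\subsection{Controlled subspaces}

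For a finite set $B$ of branches, put $q_B=(\sum_{b\in B}q_b^2)^{1/2}$. The functionals in these branches define a bounded operator $J_B\colon X\to\ell_2$ with $\norm{J_Bx}=q_B(x)$.

\begin{definition}
A subspace $Y$ of $X$ is \emph{controlled} if, for some finite $B$, the operator $J_B$ is bounded below on a finite-codimensional subspace of $Y$. A linear subspace $V$ of $c_{00}$ is \emph{free} if, for every finite $B$, every $M\in\N$ and every $\eps>0$, there is $v\in V$ with $\min\supp v>M$ and $q_B(v)<\eps\norm{v}$.
\end{definition}

\begin{lemma}[Controlled or free]\label{lem:controlled}
Let $Y$ be a subspace of $X$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $Y$ is controlled, then it is Hilbertian and complemented in $X$.
\item If $Y$ is not controlled and $0<\eta<1$, then there are a free space $V$ and a linear map $U\colon V\to Y$ with $\norm{Uv-v}\leq\eta\norm{v}$ for all $v\in V$.
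\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J_B$ be bounded below on a subspace $Y_0$ of finite codimension in $Y$, and let $\Pi$ be the orthogonal projection onto $J_BY_0$. Then $Y_0$ is Hilbertian, and $(J_B|_{Y_0})^{-1}\Pi J_B$ projects $X$ onto $Y_0$. Both properties are preserved by finite-dimensional enlargements.

(b) Take a biorthogonal system $(y_k,y_k^*)$ in $Y\times Y^*$ such that the $y_k$ have dense span. Choose $v_k\in c_{00}$ with $\sum_k\norm{y_k^*}\norm{v_k-y_k}\leq\eta/2$. The operator $Ky=\sum_ky_k^*(y)(v_k-y_k)$ is compact and has norm at most $\eta/2$. Thus $A=I+K\colon Y\to X$ is an isomorphic embedding with $Ay_k=v_k$. Let $V$ be the linear span of the $v_k$, and let $U=A^{-1}|_V$. Then $\norm{Uv-v}\leq\eta\norm{v}$.

If $V$ were not free, some $J_B$ would be bounded below on a finite-codimensional subspace of $V$, and hence of $AY$. Then $J_BA$ would be upper semi-Fredholm, and so would its compact perturbation $J_B|_Y$. This would mean that $Y$ is controlled.
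\end{proof}

\section{Rapidly increasing sequences}\label{sec:ris}

We call $(x,W)$ an \emph{admissible pair} if $W=(a,b]$ is an interval with $a\geq1$, $\supp x\subseteq W$ and $\norm{x}_{(n_a)}\leq1$. In particular, $\norm{x}\leq1$. Note that $W$ serves both as a set of coordinates and as a set of indices. The interaction of two admissible pairs through the tree is measured by
\[
\beta(x,W;y,W')=\sup_{\F}\sum_{s\in\F}q_{s\cap W}(x)^2\,q_{s\cap W'}(y)^2,
\]
where $\F$ runs over all disjoint families.

\begin{definition}
A sequence $(x_k)_{k=1}^{n_j}$ is a \emph{$j$-rapidly increasing sequence}, or \emph{$j$-RIS}, if there are intervals $W_k=(a_k,b_k]$ with $a_1\geq j$ and $W_1<\dots<W_{n_j}$, such that each pair $(x_k,W_k)$ is admissible and
\begin{equation}\label{eq:ris}
\beta(x_k,W_k;x_l,W_l)\leq1/n_j\qquad(k<l).
\end{equation}
\end{definition}

Changing the signs of the vectors of a $j$-RIS gives another $j$-RIS.

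\begin{proposition}[Basic estimates]\label{prop:basic}
Let $(x_k)$ be a $j$-RIS, and let $I$ range over the non-empty subintervals of $[1,n_j]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\norm{x_I}_i\leq2$ for $i>j$, and
\[
\max\{P_{>j}(x_I),H_{>j}(x_I)\}\leq(2|I|)^{1/4}+1.
\]
\item Let $\theta\geq0$ and $\psi(t)=(t^{1-\alpha_j}+\theta t)^{1/2}$. If $\norm{x_I}_j\leq2\psi(|I|)$ for every $I$, then $\norm{x_I}_{(n_{j-1})}\leq15\psi(|I|)$ for every $I$.
\item For all choices of signs, $\norm{\sum_k\pm x_k}_{(n_{j-1})}\leq22\sqrt{n_j}/m_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $i>j$, put $u_i=x_k$ if $i\in W_k$ for some $k\in I$, and $u_i=0$ otherwise. The sum of the $x_k$ with $k\in I$ and $b_k<i$ has $\ell_1$-norm at most $i$. By Lemma~\ref{lem:upper}, the sum of those with $a_k\geq i$ has $\norm{\cdot}_{(n_i)}$-norm at most $2\sqrt{n_j}$. Hence \eqref{eq:j-upper} gives
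\[
\norm{x_I-u_i}_i\leq\rho_i\qquad(i>j).
\]
It follows that $\norm{x_I}_i\leq2$ and that
\[
P_{>j}(x_I)\leq\Big(\sum_{k\in I}P(x_k)^4\Big)^{1/4}+\sum_{i>j}\rho_i\leq|I|^{1/4}+1.
\]
Similarly, if $\F$ is a disjoint family using only indices greater than $j$, then
\[
\Big(\sum_{s\in\F}q_s(x_I)^4\Big)^{1/4}\leq\Big(\sum_{s\in\F}\Big(\sum_{k\in I}q_{s\cap W_k}(x_k)^2\Big)^2\Big)^{1/4}+\sum_{i>j}\rho_i.
\]
Expand the square on the right. The diagonal terms add up to at most $\sum_{k\in I}H(x_k)^4\leq|I|$. By \eqref{eq:ris}, the others add up to at most $|I|^2/n_j\leq|I|$. This proves (a).

(b) Let $C$ be the least constant such that $\norm{x_I}\leq C\psi(|I|)$ for all $I$. Write $n=n_{j-1}$ and $\alpha=\alpha_j$. We first show that
\begin{equation}\label{eq:low}
\norm{x_I}_{(n)}\leq(3+\sqrt2C)\psi(|I|).
\end{equation}
Given $E_1<\dots<E_n$, let $K$ consist of those $k\in I$ for which $W_k$ meets some $E_r$ without being contained in it. Then
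\[
|K|\leq\min\{2n,|I|\}\leq(2n)^\alpha|I|^{1-\alpha}=2|I|^{1-\alpha},
\]
so Lemma~\ref{lem:upper} gives $\norm{x_K}_{(n)}\leq2\sqrt{|K|}\leq3\psi(|I|)$. Also $E_rx_{I\setminus K}=x_{I_r}$, where $I_r=\{k\in I:W_k\subseteq E_r\}$ are disjoint intervals. By concavity,
\[
\sum_{r=1}^n\norm{x_{I_r}}^2\leq C^2\sum_{r=1}^n\psi(|I_r|)^2\leq C^2\big(n^\alpha|I|^{1-\alpha}+\theta|I|\big)\leq2C^2\psi(|I|)^2.
\]
This proves \eqref{eq:low}.

We now estimate $\Theta(x_I)$, separating the indices $i\leq j$ from the others. By (a),
\[
\Theta(x_I)\leq\sum_{i\leq j}\norm{x_I}_i+(2|I|)^{1/4}+1.
\]
For $i<j$ we use \eqref{eq:j-upper} and \eqref{eq:low}, and for $i=j$ we use the hypothesis. Since $1\leq|I|^{1/4}\leq\psi(|I|)$, we obtain
\[
\Theta(x_I)\leq\Big(\frac{3+\sqrt2C}{15}+2+2^{1/4}+1\Big)\psi(|I|)\leq\Big(4.4+\frac C{10}\Big)\psi(|I|).
\]
For any interval $E$, the vector $Ex_I$ is the sum of $x_{I'}$, for a possibly empty interval $I'\subseteq I$, and at most two vectors of norm at most $1$. Lemma~\ref{lem:norm} now gives $C\leq6.4+C/10$. Thus $C\leq8$, and (b) follows from \eqref{eq:low}.

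(c) We may assume that all signs are positive. Since $a_1\geq j$, Lemma~\ref{lem:upper} and \eqref{eq:j-upper} give $\norm{x_I}_j\leq2\sqrt{|I|}/m_j$. Hence (b) applies with $\theta=m_j^{-2}$. By \eqref{eq:param}, $\psi(n_j)^2=n_j(m_j^{-4}+m_j^{-2})\leq2n_j/m_j^2$, and $15\sqrt2<22$.
\end{proof}

It remains to produce sequences satisfying \eqref{eq:ris}. The next lemma is the key step.

\begin{lemma}[Persistent branches]\label{lem:persistent}
Let $(y_l,W_l)_{l\in\N}$ be admissible pairs with $W_1<W_2<\cdots$, and let $\eps>0$. There are an infinite set $L\subseteq\N$, a finite set $B$ of branches and $a_0\in\N$ such that
\[
\limsup_{l\in L}\beta(x,W;y_l,W_l)\leq q_B(x)^2+\eps
\]
for every admissible pair $(x,W)$ with $\min W>a_0$.
\end{lemma}

\begin{proof}
Put
\[
\Lambda=\sup_{R\in\N}\ \limsup_{l\to\infty}\ \sup_{|\F|\leq R}\ \sum_{s\in\F}q_{s\cap W_l}(y_l)^4,
\]
where $\F$ denotes a disjoint family. Then $\Lambda\leq1$. Choose $R$, an infinite set $L$ and, for each $l\in L$, a disjoint family $(s_{l,r})_{r=1}^R$ of possibly empty segments with indices in $W_l$, such that
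\begin{equation}\label{eq:nearmax}
\sum_{r=1}^Rq_{s_{l,r}}(y_l)^4>\Lambda-\eps^2.
\end{equation}
Let $t_{l,r}$ be a $0$-special sequence containing $s_{l,r}$, and let $\pi_{l,r}\subseteq\N$ be its set of indices. After shrinking $L$, we may assume that $\pi_{l,r}$ converges in $\{0,1\}^{\N}$ to a set $\pi_r$ for each $r$.

Suppose that $\pi_r$ is infinite. For each $i\in\pi_r$, the tree property shows that the terms of $t_{l,r}$ with index less than $i$ do not depend on $l$, once $l\in L$ is large. Hence the sequences $t_{l,r}$ converge termwise to a branch with index set $\pi_r$. Let $B$ be the set of branches obtained in this way, and let $a_0$ be an upper bound for all those $\pi_r$ which are finite.

Fix an admissible pair $(x,W)$ with $\min W>a_0$. For all large $l\in L$, we have $W<W_l$ and
\begin{equation}\label{eq:captured}
\text{each term of } t_{l,r}\cap W \text{ lies on a branch in } B\qquad(1\leq r\leq R).
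\end{equation}
Take such an $l$ and any disjoint family $\F$. In estimating $\beta$, we may discard the segments with no index in $W$, so we assume that $|\F|\leq|W|$. Let $\F'$ consist of those $s\in\F$ which share an index with some $s_{l,r}$, and put $\F''=\F\setminus\F'$.

If $s$ shares an index with $s_{l,r}$, then that index lies in $W_l$, so $s\cap W\subseteq t_{l,r}$ by the tree property. By \eqref{eq:captured} and the disjointness of $\F$,
\[
\sum_{s\in\F'}q_{s\cap W}(x)^2\,q_{s\cap W_l}(y_l)^2\leq\sum_{s\in\F'}q_{s\cap W}(x)^2\leq q_B(x)^2.
\]
On the other hand, $\F''$ and the segments $s_{l,r}$ together form a disjoint family with at most $|W|+R$ members. The definition of $\Lambda$ and \eqref{eq:nearmax} therefore give
\[
\sum_{s\in\F''}q_{s\cap W_l}(y_l)^4\leq\eps^2+o(1)\qquad(l\in L,\ l\to\infty),
\]
uniformly in $\F$. Since $H(x)\leq1$, the Cauchy--Schwarz inequality shows that $\F''$ contributes at most $\eps+o(1)$ to the sum defining $\beta$.
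\end{proof}

\begin{proposition}[Rapidly increasing sequences in free spaces]\label{prop:existence}
Let $V$ be free and let $j,M\in\N$. There is a $j$-RIS $(x_k)$ in $V$ with $\min\supp x_1>M$ and $\norm{x_k}\geq1/6$ for every $k$.
\end{proposition}

\begin{proof}
Put $n=n_j$ and $\eps=1/(3n)$. For $k=n,n-1,\dots,1$, in this order, we choose an infinite sequence $\mathcal S_k$ of admissible pairs and a finite set $B_k$ of branches.

Suppose that $B_{k+1},\dots,B_n$ have been chosen, and let $B$ be their union, which is empty when $k=n$. As $V$ is free, it contains a normalised block sequence $(u_i)$ with $\sum_iq_B(u_i)\leq\sqrt\eps$. By bimonotonicity, $q_B\leq\sqrt\eps\,\norm{\cdot}$ on the span of $(u_i)$. Applying Lemma~\ref{lem:averages} to tails of $(u_i)$, we find infinitely many admissible pairs with successive intervals, whose vectors lie in this span and have norm at least $1/6$. Lemma~\ref{lem:persistent} gives a subsequence $\mathcal S_k$, a finite set $B_k$ and a threshold $a_0^{(k)}$. By construction,
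\begin{equation}\label{eq:invisible}
q_{B_l}(x)^2\leq\eps\qquad\text{whenever $(x,W)$ belongs to $\mathcal S_k$ and $k<l$.}
\end{equation}

Now choose $(x_1,W_1)$ from $\mathcal S_1$ with $\min W_1$ greater than $j$, $M$ and all the thresholds. Suppose that $(x_k,W_k)$ has been chosen from $\mathcal S_k$ for each $k<l$. By Lemma~\ref{lem:persistent} and \eqref{eq:invisible}, every sufficiently late pair $(x_l,W_l)$ in $\mathcal S_l$ satisfies $W_{l-1}<W_l$ and
\[
\beta(x_k,W_k;x_l,W_l)\leq3\eps=1/n_j\qquad(k<l).
\]
This completes the selection.
\end{proof}

\begin{definition}
Put $\delta=1/150$. For even $j$, a pair $(x,f)\in c_{00}\times\mathbf Q$ is \emph{$j$-exact} if
\begin{enumerate}[label=(E\arabic*)]
\item $\ran f=\ran x$, $f(x)=\delta$, and $|f(y)|\leq\norm{y}_j$ for all $y\in c_{00}$;
\item $\norm{x}_{(n_{j-1})}\leq1$;
\item $H_{>j}(x)\leq1/m_j$, and $\norm{x}_i\leq1/m_j$ for all $i>j$.
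\end{enumerate}
\end{definition}

By (E2), (E3) and \eqref{eq:j-upper}, the vector of a $j$-exact pair satisfies
\begin{equation}\label{eq:mismatch}
\norm{x}_i\leq1/m_{\min\{i,j\}}\qquad(i\neq j).
\end{equation}

\begin{lemma}[Exact pairs]\label{lem:exact}
Let $V$ be free, let $j$ be even and let $M\in\N$. There is a $j$-exact pair $(x,f)$ with $x\in V$ and $\min\supp x>M$.
\end{lemma}

\begin{proof}
Take $(x_k)$ from Proposition~\ref{prop:existence}, and put
\[
x=\frac{m_j}{22\sqrt{n_j}}\sum_{k=1}^{n_j}x_k.
\]
Proposition~\ref{prop:basic}(c) gives (E2). By Proposition~\ref{prop:basic}(a), all the quantities in (E3) are at most $m_jn_j^{-1/4}\leq1/m_j$. By \eqref{eq:lower}, $\norm{x}_j\geq1/132>\delta$.

The norm $\norm{\cdot}_j$ is bimonotone. The Hahn--Banach theorem and a small perturbation therefore give $f\in\mathbf Q$ with $\ran f=\ran x$, $|f(\cdot)|\leq\norm{\cdot}_j$ and $|f(x)|>\delta$. Multiplying $x$ by $\delta/f(x)$ gives (E1) and preserves (E2) and (E3).
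\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We saw in Section~\ref{sec:prelim} that $X$ is reflexive and has a bimonotone basis. We prove the four remaining assertions in order.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a space which is $K$-isomorphic to a Hilbert space, any $n$ vectors of norm at least $1/6$ have a signed sum of norm at least $\sqrt n/(6K)$, by the parallelogram law. Proposition~\ref{prop:basic}(c) therefore implies:
\begin{itemize}
\item[$(*)$] if a subspace contains, for every $j$, a $j$-RIS consisting of vectors of norm at least $1/6$, then it is not Hilbertian.
\end{itemize}

\medskip\noindent(i) Fix $j$, and consider the admissible pairs $(e_{j+k},\{j+k\})$ for $1\leq k\leq n_j$. At most one member of a disjoint family has the index $j+k$, and $\norm{e_{j+k}}_{j+k}\leq1/m_{j+1}$. So the left-hand side of \eqref{eq:ris} is at most $m_{j+1}^{-2}\leq1/n_j$. These unit vectors form a $j$-RIS, and $(*)$ applies to $X$.

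\medskip\noindent(ii) Suppose that $Y$ is not controlled. By Lemma~\ref{lem:controlled}(b), the closure of a free space embeds isomorphically in $Y$. By Proposition~\ref{prop:existence} and $(*)$, $Y$ is not Hilbertian. Together with Lemma~\ref{lem:controlled}(a), this shows that a subspace is Hilbertian if and only if it is controlled, and that it is then complemented.

\medskip
The last two parts use the following construction. Given $\iota$ and free spaces $V_1,V_2,\dots$, use Lemma~\ref{lem:exact} to choose recursively a $j_k$-exact pair $(x_k,f_k)$ with
\begin{equation}\label{eq:dependent}
j_k=\sigma(\iota;f_1,\dots,f_{k-1}),\qquad x_k\in V_k,\qquad\min\supp x_k\geq j_k.
\end{equation}
The choice of $\sigma$ ensures that the intervals $W_k=(j_k-1,\max\supp x_k]$ are successive, and each $(x_k,W_k)$ is admissible by (E2). The sequence $(f_k)$ is $\iota$-special. Moreover, $f_k(x_k)=\delta$ and $f_k(x_l)=0$ for $k\neq l$.

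\medskip\noindent(iii) Let $Y$ be infinite-dimensional. We may assume that $Y$ is not Hilbertian, and hence not controlled. Take $V$ and $U$ from Lemma~\ref{lem:controlled}(b) with $\eta=1/2$. Apply \eqref{eq:dependent} with $\iota=0$ and $V_k=V$ for all $k$. Then $b=(f_k)$ is a branch. For finitely supported scalars $(c_k)$, Lemma~\ref{lem:upper} gives
\[
\delta\Big(\sum_k|c_k|^2\Big)^{1/2}=q_b\Big(\sum_kc_kx_k\Big)\leq\Big\|\sum_kc_kx_k\Big\|\leq2\Big(\sum_k|c_k|^2\Big)^{1/2}.
\]
Thus $(Ux_k)$ spans a copy of $\ell_2$ in $Y$.

\medskip\noindent(iv) Suppose that $Y$ and $Z$ are not Hilbertian and that, for some $K\geq1$, we have $\norm{y}+\norm{z}\leq K\norm{y-z}$ for all $y\in Y$ and $z\in Z$. Applying Lemma~\ref{lem:controlled}(b) to both spaces with $\eta=1/(4K)$, we obtain free spaces $V$ and $V'$ such that
\[
\norm{v}+\norm{v'}\leq2K\big(\norm{v-v'}+\eta(\norm{v}+\norm{v'})\big)\qquad(v\in V,\ v'\in V').
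\]
Consequently,
\begin{equation}\label{eq:angle}
\norm{v+v'}\leq4K\norm{v-v'}\qquad(v\in V,\ v'\in V').
\end{equation}

Fix an odd $j$. Apply \eqref{eq:dependent} for $1\leq k\leq n_j$, with $\iota=j$, taking $V_k=V$ for even $k$ and $V_k=V'$ for odd $k$. Since $(f_k)$ is $j$-special,
\begin{equation}\label{eq:plus}
\Big\|\sum_{k=1}^{n_j}x_k\Big\|\geq\Big\|\sum_{k=1}^{n_j}x_k\Big\|_j\geq\frac{\delta\sqrt{n_j}}{m_j}.
\end{equation}

We claim that the vectors $w_k=(-1)^kx_k$ form a $j$-RIS. We have $j_1-1>j$, so only \eqref{eq:ris} needs checking. As $\sigma$ is injective and $j\neq0$, the number $j_k$ is not the index of a term of any segment. Hence all indices of segments that lie in $W_k$ are greater than $j_k$. For $k<l$, the Cauchy--Schwarz inequality and (E3) give
\[
\beta(w_k,W_k;w_l,W_l)\leq H_{>j_k}(x_k)^2H(x_l)^2\leq m_{j_k}^{-2}\leq1/n_j.
\]
This proves the claim.

Next we estimate $\norm{w_I}_j$ for an interval $I\subseteq[1,n_j]$. Let $(g_r)_{r=1}^d$ be $j$-special with $d\leq n_j$, and let $J\subseteq[1,d]$ be an interval. Let $t\in\{0,\dots,d\}$ be maximal such that $g_r=f_r$ for all $r\leq t$. We split the sum $\sum_{r\in J}\sum_{k\in I}g_r(w_k)$ into three parts.
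\begin{itemize}
\item The terms with $r\leq t$ add up to $\delta\sum_r(-1)^r$, where $r$ runs over the interval $I\cap J\cap[1,t]$. This has modulus at most $\delta$.
\item The term with $r=k=t+1$, if it occurs, has modulus at most $1$.
\item In all other terms, the index of $g_r$ differs from $j_k$, by the injectivity of $\sigma$. Both numbers exceed $j$, so $|g_r(w_k)|\leq1/m_{j+1}\leq n_j^{-2}$ by \eqref{eq:mismatch}. There are at most $n_j^2$ such terms.
\end{itemize}
It follows that $\norm{w_I}_j\leq3/m_j\leq2$. Thus Proposition~\ref{prop:basic}(b) applies with $\theta=0$, and by \eqref{eq:param} it gives
\begin{equation}\label{eq:minus}
\Big\|\sum_{k=1}^{n_j}(-1)^kx_k\Big\|\leq15\,n_j^{(1-\alpha_j)/2}=\frac{15\sqrt{n_j}}{m_j^2}.
\end{equation}

Finally, apply \eqref{eq:angle} to $v=\sum_{k\text{ even}}x_k$ and $v'=\sum_{k\text{ odd}}x_k$. By \eqref{eq:plus} and \eqref{eq:minus}, we get $\delta m_j\leq60K$. Since the odd integer $j$ was arbitrary, this is a contradiction.
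\end{proof}

\begin{remark}
The proof of Corollary~\ref{cor:primary} deals with projections only. It does not show that $X$, or its non-Hilbertian subspaces, have the primary factorisation property, and we leave that question open.
\end{remark}

\end{document}
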